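\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\Re}{\mathrm{Re}\,}

\title[Klingen Eisenstein series and critical $L$-values]{Klingen Eisenstein series on $SU(2,2)$\\ and\\ critical $L$-values for $GSp(4)\times GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Saha's reciprocity law for the critical values $L(m,F\times g)$, $2\le m\le \frac\ell2-1$, where $F$ is a Siegel newform of genus two and $g$ an elliptic newform, both of weight $\ell$. The Klingen Eisenstein series in Furusawa's integral is shown to be rational directly from its constant term, by an argument that remains valid on the boundary of convergence. The proof uses no pullback formula, no ramified Bessel functions and no rationality theorem for Petersson products of Siegel forms. It also removes the hypothesis on a fundamental Fourier coefficient of $F$.
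\end{abstract}

\maketitle

\section*{Introduction}

Deligne's conjecture attaches a period to each critical value of a motivic $L$-function. It predicts that the value divided by the period is algebraic, and that an automorphism of $\C$ carries this quotient to the one for the conjugate motive. Saha~\cite{Sa2} established such a law for the degree eight $L$-function of a Siegel newform and an elliptic newform. Our purpose is to give a short proof of his theorem, in the following form.\bigskip

\textbf{Theorem~\ref{t:main}.} \emph{Let $F$ be a Siegel newform of genus two and $g$ a normalized elliptic newform, of squarefree levels $M$ and $N$, trivial central characters and the same even weight $\ell\ge6$. Assume that the Fourier coefficients of $F$ are totally real algebraic numbers. For each integer $k$ with $1\le k\le\frac\ell2-2$, the number
$$A(F,g;k)=\frac{L(\frac\ell2-k,F\times g)}{\pi^{5\ell-4k-4}\langle F,F\rangle\langle g,g\rangle}$$
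is algebraic, and $A(F,g;k)^\sigma=A(F^\sigma,g^\sigma;k)$ for every $\sigma\in\Aut(\C)$.}\bigskip

In~\cite{Sa2} it is also assumed that $MN$ is odd, and that $F$ has a nonzero Fourier coefficient whose discriminant is that of a field in which all primes dividing $MN$ are inert. We need neither assumption. For partial $L$-functions our proof works at all levels (Theorem~\ref{t:partial}).

Like Saha, we start from Furusawa's integral~\cite{Fu}, which pairs $F$ with a Klingen Eisenstein series built from $g$ on a unitary group of signature $(2,2)$. The difficulty is to determine how $\Aut(\C)$ acts on this series. Saha first evaluates the ramified local integrals~\cite{Sa1}. He then expresses the Klingen series through the pullback of a Siegel Eisenstein series on $GU(3,3)$, which requires a second family of local integrals and long double coset computations. Finally he applies the rationality of Siegel Eisenstein series, the Maass--Shimura operators, and Garrett's theorem on Petersson products~\cite{Ga}.

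Three observations replace these steps.
\begin{enumerate}
\item At $s=m\ge2$ the representation from which the Klingen series is formed cannot contribute square-integrable forms (Lemma~\ref{l:key}). For $m>2$ this follows from the triangle inequality. For $m=2$, where the series no longer converges absolutely, it follows from the case of equality. This one lemma makes the series regular at $m$, nearly holomorphic, and Galois equivariant, for \emph{every} section at the finite places (Theorem~\ref{t:eis}).
\item We may therefore take a section with small support at the bad primes. Their total contribution to the integral is then a rational volume.
\item This works for every Fourier coefficient of $F$. So $F$ is itself a linear combination of projections of Eisenstein series, and $\langle F,F\rangle$ is computed by the same integral.
\end{enumerate}
Apart from textbook material we quote four results, each stated where it is used: Shimura's reciprocity law for modular forms, Langlands' general theory of Eisenstein series, Furusawa's \emph{unramified} local integral, and Shimura's theorem on Rankin products of elliptic modular forms. No result of~\cite{Sa1} or~\cite{Sa2} is used, and we do not reprove the pullback formula.

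The idea of deducing the rationality of an Eisenstein series from its constant term, by separating it from cusp forms at one prime, is due to Harris~\cite{Ha1,Ha2}, who treated absolutely convergent holomorphic series. Results of that kind give algebraicity at the rightmost critical point, as in~\cite{Fu,Sa1}. Our first observation adapts his idea, and its equality case ends with the familiar Mautner argument. Sections of small support are a standard device of the Rankin--Selberg method. Liu~\cite{Li}, working on $GU(3,3)$, has already avoided fundamental coefficients by a convenient choice of sections. The third observation is modelled on the way Petersson norms are extracted from the doubling kernel in~\cite{Ga}.

Several related results are known. B\"ocherer and Heim~\cite{BH} treated level one with a different integral. Pitale, Saha and Schmidt~\cite{PSS} extended the pullback method to $g$ of arbitrary level when $M=1$. Morimoto~\cite{Mo1,Mo2} proved reciprocity laws for arbitrary levels, inner forms and mixed weights, away from the points nearest the centre. His equal weight theorem assumes $m>2$ and $\ell>6$. Loeffler and Rivero~\cite{LR} obtain algebraicity at all critical points from higher coherent cohomology, with a different period.

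Section~\ref{s:forms} recalls the action of $\Aut(\C)$ on modular forms. Section~\ref{s:eis} proves the rationality of the Eisenstein series. Section~\ref{s:int} evaluates the integral, and Section~\ref{s:del} deduces the reciprocity law.

\subsection*{Notation}
We write $e(z)=e^{2\pi iz}$, and $\A$, $\A_f$ for the adeles and finite adeles of $\Q$. Throughout, $\ell\ge6$ is even and $m,j$ are integers with
$$2\le m\le\tfrac\ell2-1,\qquad j=\tfrac\ell2-1-m.$$
The levels $M,N$ are arbitrary until Subsection~\ref{s:mainresult}.

Let $H=GSp(4)$, defined by $J=\left(\begin{smallmatrix}0&I_2\\-I_2&0\end{smallmatrix}\right)$. Let $K\subset H(\widehat\Z)$ be the inverse image of the standard Borel subgroup modulo $M$, and $B(M)=K\cap Sp(4,\Z)$. Let $\cS$ be the space of cusp forms $F=\sum_{S>0}a_F(S)e(\tr SZ)$ of weight $\ell$ for $B(M)$. The Hecke operators at primes $p\nmid M$ commute and are self-adjoint on $\cS$. An \emph{eigenform} is a common eigenvector for them. The letter $g=\sum a_g(n)e(nz)$ denotes a normalized newform of weight $\ell$ for $\Gamma_0(N)$. Its coefficients are totally real and algebraic. As in~\cite{Sa2}, the Petersson product in genus $n$ is
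$$\langle f_1,f_2\rangle=\frac1{2[Sp(2n,\Z):\Gamma]}\int_{\Gamma\bs\mathbb H_n}f_1\overline{f_2}\,(\det Y)^{\ell-n-1}dX\,dY.$$

For $p\nmid MN$ let $\alpha_1,\dots,\alpha_4$ be the spin parameters of an eigenform $F$ and $\alpha'_1,\alpha'_2$ the Satake parameters of $g$, in the unitary normalization. Put
$$L_p(s,F\times g)=\prod_{i,i'}(1-\alpha_i\alpha'_{i'}p^{-s})^{-1}.$$
For a finite set of primes $\Sigma$, a superscript $\Sigma$ omits the factors at $\Sigma$, and $\Q_\Sigma$, $\Z_\Sigma$ are the products of the $\Q_p$, $\Z_p$ over $\Sigma$.

\section{Modular forms and automorphisms of $\C$}\label{s:forms}

\subsection{Nearly holomorphic forms}
Let $L\subset\C$ be an imaginary quadratic field, and let $G$ be the $\Q$-group with
$$G(\Q)=\{x\in GL_4(L):\ \overline x^{\,t}Jx=\mu(x)J,\ \ \mu(x)\in\Q^\times,\ \ \det x=\mu(x)^2\}.$$
It is connected and reductive, it contains $H$, and its derived group is $G_1=SU(2,2)$. Put $\iota(y)=\diag(1,1,y,y)$. The group $G(\R)^+$ of elements with $\mu>0$ acts on the matrices $Z=(z_{ik})=X+iY$ with $X,Y$ Hermitian of size two and $Y>0$. For $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ put
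$$(f|\gamma)(Z)=\mu(\gamma)^\ell\det(CZ+D)^{-\ell}f(\gamma Z).$$

By a \emph{form} on $G$ we mean a function $\Phi(Z,x)$, $x\in G(\A_f)$, which is right invariant in $x$ under $\A_f^\times$ and an open subgroup, and satisfies $\Phi(\cdot,\gamma x)|\gamma=\Phi(\cdot,x)$ for $\gamma\in G(\Q)^+$. We identify it with the function on $\A^\times G(\Q)\bs G(\A)$ given by $x_\infty x\mapsto(\Phi(\cdot,x)|x_\infty)(iI_2)$ for $x_\infty\in G(\R)^+$.

Put $r=(4\pi Y)^{-1}$. Let $\cN$ be the space of forms such that each $\Phi(\cdot,x)$ is a polynomial of degree at most $j$ in the entries of $r$, with holomorphic coefficients. This condition is equivalent to being killed by every product of $j+1$ lowering operators in the Lie algebra. The elements of $\cN$ are automorphic forms, with expansions
\begin{equation}\label{e:fourier}
\Phi(Z,x)=\sum_{T\ge0}a_\Phi(T,x)(r)\,e(\tr TZ).
\end{equation}
Here $T$ runs through a lattice of Hermitian matrices over $L$, and $a_\Phi(T,x)$ is a polynomial of degree at most $j$. See~\cite[\S\S13--14]{Sh2}.

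We use the same conventions for $H$, with symmetric matrices. We also use them for $GL(2)$, with $\iota(y)=\diag(1,y)$ and $(\det\gamma)^{\ell/2}$ in place of $\mu(\gamma)^\ell$. Each $F\in\cS$ extends uniquely to a $K$-invariant form with $F(Z,1)=F(Z)$. Likewise $g$ extends to a form on $GL(2)$, whose right translates span an irreducible representation $\tau_g$ of $GL_2(\A_f)$.

\subsection{Shimura's reciprocity law}
For $\sigma\in\Aut(\C)$, define $\omega\in\widehat\Z^\times$ by $\zeta^\sigma=\zeta^\omega$ for all roots of unity $\zeta$. Let $\sigma$ act on a series such as~\eqref{e:fourier} through the coefficients of its polynomials, and put
$$\Phi^\sigma(\cdot,x)=\Phi(\cdot,\iota(\omega)x)^\sigma.$$

\begin{proposition}[Shimura]\label{p:rec}
If $\Phi\in\cN$ and $\sigma$ fixes $L$, then $\Phi^\sigma\in\cN$. The same holds on $H$ and on $GL(2)$ for every $\sigma$.
\end{proposition}

In classical terms this says that if $f$ is modular for a congruence subgroup, then so is $f^\sigma$, and $(f|\gamma)^\sigma=f^\sigma|\gamma'$ whenever $\gamma,\gamma'\in G_1(\Q)$ and $\gamma'$ is close enough to $\iota(\omega)^{-1}\gamma\iota(\omega)$ in $G_1(\A_f)$. For holomorphic vector-valued forms this is the $q$-expansion principle of~\cite[\S10]{Sh2}.

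The nearly holomorphic case reduces to that one, as in~\cite[\S14]{Sh2}. Take a holomorphic form $h\ne0$ of weight $\nu>0$, and let $\partial$ be the derivation with $\partial e(\tr TZ)=Te(\tr TZ)$. Then
$$r_h=r-\frac{\partial h}{\nu h}=-\frac1\nu\,\partial\log\big(|h|^2(\det Y)^\nu\big)$$
transforms as a differential form. Hence $h^jf=\sum_{i\le j}f_i(r_h)$, where $f_i$ is a holomorphic modular form with values in homogeneous polynomials of degree $i$. Both $\sigma$ and $|\gamma$ act termwise on $(h,f_0,\dots,f_j)$, so the law for these forms gives the law for $f$.

By its definition, $\Phi\mapsto\Phi^\sigma$ is $\sigma$-linear and \emph{commutes with right translations}. On $\cS$ it is the usual action on Fourier coefficients, because $\iota(\omega)\in K$. The same is true for forms on $\Gamma_0(N)$. In particular $\sigma$ permutes the Hecke eigenspaces of $\cS$, conjugating the eigenvalues, and maps $\tau_g$ onto $\tau_{g^\sigma}$.

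\subsection{Holomorphic projection}
Normalize the Haar measure on $\A^\times\bs H(\A)$ so that
$$\langle\Phi,F\rangle=\int_{\A^\times H(\Q)\bs H(\A)}\Phi\overline F$$
extends the Petersson product on $\cS$. It is the product of a measure at infinity inducing $(\det Y)^{-3}dX\,dY$ and a measure on the finite part for which compact open sets have rational volume. We shall use Siegel's integral over positive real symmetric matrices,
\begin{equation}\label{e:siegel}
\int_{Y>0}e^{-\tr TY}(\det Y)^u\,dY=\sqrt\pi\,\Gamma(u+1)\Gamma(u+\tfrac32)(\det T)^{-u-3/2}\qquad(\Re u>-1).
\end{equation}

For $\Phi\in\cN$, define $\mathfrak A\Phi\in\cS$ by $\langle\mathfrak A\Phi,F\rangle=\langle\Phi,F\rangle$ for all $F\in\cS$. The proof of the next lemma follows Sturm~\cite{St}.

\begin{lemma}\label{l:proj}
If the restriction of $\Phi\in\cN$ to $H(\A)$ is cuspidal and $\sigma$ fixes $L$, then $(\mathfrak A\Phi)^\sigma=\mathfrak A(\Phi^\sigma)$.
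\end{lemma}

\begin{proof}
Restriction to $H$ collects the finitely many terms of~\eqref{e:fourier} with a given real part of $T$, so it commutes with $\sigma$. So does averaging over $K$. We may thus replace $\Phi$ by a nearly holomorphic cusp form $f=\sum_{T>0}a(T)(r)e(\tr TZ)$ for $B(M)$. Then $f^\sigma$ is also a cusp form.

The function $(\det Y)^{\ell/2}f$ is bounded and $\ell>4$. We can therefore unfold the products of $f$ and $\mathfrak Af$ with the Poincar\'e series of index $T$, which gives
$$a_{\mathfrak Af}(T)=\frac{\int a(T)(Y^{-1})\,e^{-\tr TY}(\det Y)^{\ell-3}\,dY}{\int e^{-\tr TY}(\det Y)^{\ell-3}\,dY}.$$
A monomial of degree $i\le j$ in $Y^{-1}$ is $\pm(\det Y)^{-i}$ times a monomial in $Y$. Differentiate~\eqref{e:siegel} in $T$, with $u=\ell-3-i\ge0$. This shows that $a_{\mathfrak Af}(T)$ is a linear combination of the coefficients of $a(T)$, with rational weights independent of $f$.
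\end{proof}

\section{Klingen Eisenstein series and their rationality}\label{s:eis}

\subsection{Definitions}
Let $e_1,\dots,e_4$ be the standard basis of $L^4$. Let $P\subset G$ be the stabilizer of the line $Le_1$, and $U_P$ its unipotent radical. An element $q\in P$ acts on $e_1$ by a scalar $\lambda(q)$. It acts on $e_1^\perp/Le_1$, in the basis $e_2,e_4$, by $\overline{\lambda(q)}\beta(q)$ with $\beta(q)\in GL(2)$. The pair $(\lambda,\beta)$ identifies $P/U_P$ with $L^\times\times GL(2)$, and the modulus character of $P$ is $|\det\beta|^{-3}$.

Let $\Lambda$ be a character of the profinite group $C_L=\A_f^\times L^\times\bs\A_{L,f}^\times$. Let $I(s)=I(s,g,\Lambda)$ be the space of smooth functions $\phi:G(\A_f)\to\tau_g$ with
\begin{equation}\label{e:ind}
\phi(qx)=\Lambda(\lambda(q))\,|\det\beta(q)|^{-s-1}\,\tau_g(\beta(q))\phi(x),\qquad q\in P(\A_f).
\end{equation}
To $\phi\in I(s)$ we attach the function
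\begin{equation}\label{e:section}
[\phi](Z,x)=\phi(x)(z_{22},1)\;r_{11}^{\ell/2-1-s},\qquad r_{11}=\frac{y_{22}}{4\pi\det Y}.
\end{equation}
An element $q\in P(\R)^+$ sends $z_{22}$ to $\beta z_{22}$ and $r_{11}$ to $(\det\beta)r_{11}$, and it has $\det(CZ+D)=\mu(q)(\beta_{21}z_{22}+\beta_{22})$. Hence $[\phi]$ defines a function on $U_P(\A)P(\Q)\bs G(\A)$. It lies in the representation $I_\infty(s)\otimes I(s)$ of $G(\A)$ obtained by unnormalized induction from $\Lambda$ and the cuspidal representation of $g$, twisted by $|\det\beta|^{-s-1}$.

Let $f_s$ be any holomorphic section of $I_\infty(s)\otimes I(s)$ that is finite under a maximal compact subgroup. Langlands' theory gives the following~\cite[I.4.11, II.1.5, II.1.7, IV.1]{MW}.
\begin{itemize}
\item[(E1)] The series $\sum_{\gamma\in P(\Q)\bs G(\Q)}f_s(\gamma x)$ converges for $\Re s>2$ and continues to a meromorphic family of automorphic forms.
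\item[(E2)] Its constant term along the Siegel parabolic is zero. Its constant term along $P$ is $f_s+f'_s$, where $f'_s$ lies in an induced representation of the same kind with parameter $1-s$.
\item[(E3)] Its poles at real $s>\frac12$ are simple, with square-integrable residues.
\end{itemize}
We write $E(\phi)$ for the series formed from $[\phi]$.

\subsection{The key lemma}

\begin{lemma}\label{l:key}
Let $\Theta$ be a $G(\A_f)$-equivariant linear map from $I(m)$ to the square-integrable automorphic forms on $\A^\times G(\Q)\bs G(\A)$ whose constant term along the Siegel parabolic is zero. Then $\Theta=0$.
\end{lemma}

\begin{proof}
Fix a prime $p$ that splits in $L$, so that $G_1(\Q_p)\simeq SL_4(\Q_p)$. Let $V\subset G(\Q_p)$ be the unipotent group opposite to $U_P(\Q_p)$, and $V_0$ its subgroup of integral matrices. Put
$$t=\diag(p^{-1},1,p,1)\in G(\Q_p),\qquad V_n=t^nV_0t^{-n}.$$
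The $V_n$ shrink to the identity, and $[V_n:V_{n+1}]=p^6$.

Call $\phi\in I(m)$ \emph{elementary} if, for some $n$, it is right $V_n$-invariant and vanishes unless $x_p\in P(\Q_p)V_n$. The compact space $P(\Q_p)\bs G(\Q_p)$ is covered by translates of the open cell $V$. So every section is a sum of translates of sections with compact support in that cell. Each of these is $V_n$-invariant for large $n$, hence is a sum of translates of elementary sections. It therefore suffices to show that $\xi=\Theta\phi$ vanishes when $\phi$ is elementary.

We have $\lambda(t)=p^{-1}$ and $\beta(t)=pI_2$. By~\eqref{e:ind}, the translate $t\phi$ equals $p^{2m+2}\phi$ where $x_p\in P(\Q_p)V_{n+1}$, and is zero elsewhere. Thus $\phi=p^{-2m-2}\sum_{v\in V_n/V_{n+1}}vt\phi$, and so
$$\xi=p^{-2m-2}\sum_{v\in V_n/V_{n+1}}vt\,\xi.$$
The sum has $p^6$ terms, each with the same $L^2$-norm as $\xi$. If $m>2$, the triangle inequality gives $\xi=0$.

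If $m=2$, then $\xi$ is the average of vectors of its own length in a Hilbert space. They must all equal $\xi$, so $t\xi=\xi$. The stabilizer of $\xi$ in $G(\Q_p)$ is open and contains $t$. Conjugating by powers of $t$, we see that it contains $V$ and $U_P(\Q_p)$, which generate $G_1(\Q_p)$. This group is normal in $G(\A)$, so $\xi$ is left invariant under $G_1(\Q)G_1(\Q_p)$. By strong approximation, $\xi$ is left invariant under $G_1(\A)$. It therefore equals its constant term along the Siegel parabolic, which is zero.
\end{proof}

\subsection{The action of automorphisms on Eisenstein series}
For $\phi\in I(m,g,\Lambda)$ put $\phi^\sigma(x)=\phi(x)^\sigma$. Since $|\det\beta|^{-m-1}$ takes rational values, this is a $\sigma$-linear equivariant bijection onto $I(m,g^\sigma,\Lambda^\sigma)$. For $\Phi\in\cN$, let $\Phi_0$ be the sum of the terms of~\eqref{e:fourier} with $T_{11}=0$.

\begin{theorem}\label{t:eis}
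The Eisenstein series is regular at $s=m$. For every $\phi\in I(m,g,\Lambda)$ we have
\begin{enumerate}
\item $E(\phi)\in\cN$;
\item $E(\phi)_0=[\phi]$;
\item $E(\phi)^\sigma=E(\phi^\sigma)$ for all $\sigma\in\Aut(\C/L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix any vector of $I_\infty(m)$. By (E2) and (E3), the residue at $s=m$ is a map on $I(m)$ to which Lemma~\ref{l:key} applies. So all the Eisenstein series are regular at $m$. Their values there depend only on $f_m$, and $f_m\mapsto$ value commutes with the Lie algebra and with $G(\A_f)$. Now $[\phi]=\phi(x)(z_{22},1)r_{11}^j$ is killed by every product of $j+1$ lowering operators. Hence so is $E(\phi)$.

(2) For $\Phi\in\cN$, the function $\Phi_0$ is the constant term along the centre of $U_P$, which is the group of translations in $z_{11}$. It is thus left invariant under $P(\Q)$. If $T\ge0$ and $T_{11}=0$, then $T_{12}=0$. So $\Phi_0$ is also left invariant under the adelic points of the intersection of $U_P$ with the Siegel unipotent radical. The $P(\Q)$-conjugates of that group generate $U_P(\A)$. Hence $\Phi_0$ is the constant term of $\Phi$ along $P$. It includes the term $T=0$, so $\Phi$ is cuspidal whenever $\Phi_0=0$.

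By (E2), the difference $E(\phi)_0-[\phi]$ has parameter $1-m$. As in~\eqref{e:section}, it therefore has the shape $c(z_{22},x)\,r_{11}^{\ell/2-2+m}$. On diagonal $Z$, with $z_{22}$ and $x$ fixed, it is also a polynomial of degree at most $j$ in $r_{11}$, by (1). Since $\frac\ell2-2+m>j$, we get $c=0$.

(3) The element $\iota(\omega)$ lies in $P(\A_f)$, with $\lambda=1$ and $\beta=\iota(\omega)$. So~\eqref{e:ind} gives $[\phi](\cdot,\iota(\omega)x)^\sigma=[\phi^\sigma](\cdot,x)$. By Proposition~\ref{p:rec} and (2), the form $\Phi=E(\phi)^\sigma-E(\phi^\sigma)$ lies in $\cN$ and has $\Phi_0=0$. Thus
$$\phi^\sigma\longmapsto E(\phi)^\sigma-E(\phi^\sigma)$$
is a $\C$-linear equivariant map from $I(m,g^\sigma,\Lambda^\sigma)$ to cusp forms. It vanishes by Lemma~\ref{l:key}.
\end{proof}

\section{The integral representation}\label{s:int}

\subsection{A section supported on the open orbit}
Fix any positive definite half-integral matrix $S$, and put
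$$S=\begin{pmatrix}a&b/2\\b/2&c\end{pmatrix},\qquad d=4ac-b^2,\qquad\vartheta=\frac{b+\sqrt{-d}}{2c},\qquad
\eta=\begin{pmatrix}1&0&0&0\\\vartheta&1&0&0\\0&0&1&-\overline\vartheta\\0&0&0&1\end{pmatrix}.$$
We take $L=\Q(\sqrt{-d})$, with quadratic character $\chi$. Let $\Sigma$ be any finite set of primes containing those that divide $2cdMN$.

Let $T_S\subset H$ be the torus of matrices $\diag(A,(\det A)(A^t)^{-1})$ with $A^tSA=(\det A)S$. We identify it with $L^\times$ through its eigenvalue on $\eta^{-1}e_1=e_1-\vartheta e_2$. Let $U\subset H$ be the group of translations $n(X)$, and $R=T_SU$. The stabilizer $H\cap\eta^{-1}P\eta$ of the line through $\eta^{-1}e_1$ is $R\cdot\iota(GL(1))$. For $q=\eta\,t\,n(X)\iota(y)\,\eta^{-1}$ with $t\in T_S$, matrix multiplication gives
\begin{equation}\label{e:stab}
\lambda(q)=t,\qquad\beta(q)=\begin{pmatrix}1&\tr(SX)/c\\0&1\end{pmatrix}\iota(y).
\end{equation}
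The $H$-orbit of this line has dimension $11-6=5=\dim P\bs G$, so it is open.

Let $\mathcal X$ be the finite set of characters of $C_L$ that are trivial on $T_S(\A_f)\cap K$. They are unramified outside $\Sigma$. Put
$$g_0(z)=\sum_{n\text{ prime to }\Sigma}a_g(n)e(cnz).$$
This is a linear combination of the $g(nz)$ with $n\mid c\prod_{p\in\Sigma}p^2$. It thus defines a vector $\Psi\in\tau_g$ of level $N'=Nc\prod_{p\in\Sigma}p^2$. For $\Psi'\in\tau_g$ let $w(\Psi')$ be the coefficient of $e(cz)$ in $\Psi'(z,1)$. This is a Whittaker functional, and
\begin{equation}\label{e:kir}
w(\tau_g(\iota(y))\Psi)=\begin{cases}1&\text{if }y\in\Z_\Sigma^\times,\\0&\text{for all other }y\in\Q_\Sigma^\times.\end{cases}
\end{equation}
Indeed, if $n$ is the positive rational number with $ny\in\widehat\Z^\times$, then $\Psi(z,\iota(y))=n^{-\ell/2}g_0(z/n)$, and $n$ involves only primes of $\Sigma$.

Choose a compact open subgroup $K'\subset K\cap H(\Q_\Sigma)$ so small that, for every $q\in P(\Q_\Sigma)\cap\eta K'\eta^{-1}$, the matrix $\beta(q)$ lies in the adelic $\Gamma_0(N')$ and all characters in $\mathcal X$ are trivial on $\lambda(q)$. This choice does not depend on $g$. For $\Lambda\in\mathcal X$, define $\phi_{s,g,\Lambda}\in I(s,g,\Lambda)$ to be equal to $\Psi$ on the set
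$$\Omega=\eta K'\prod_{p\notin\Sigma}G(\Z_p),$$
and zero outside $P(\A_f)\Omega$. It is well defined by the choice of $K'$, smooth because the orbit is open, and holomorphic in $s$. By construction,
\begin{equation}\label{e:phisigma}
(\phi_{m,g,\Lambda})^\sigma=\phi_{m,g^\sigma,\Lambda^\sigma}.
\end{equation}

The section vanishes on $H(\A_f)$, because the line $Le_1$ is not in the open orbit. By Theorem~\ref{t:eis}(2), the restriction of $E(\phi_{m,g,\Lambda})$ to $H(\A)$ has zero constant term along the translations in $z_{11}$. These lie in the unipotent radicals of both standard maximal parabolics of $H$. \emph{The restriction is therefore cuspidal.}

\subsection{Evaluation of the integral}
Let $F\in\cS$ be an eigenform and $\Lambda\in\mathcal X$. Giving $C_L$ volume one, put
$$B_\Lambda(x)=\int_{C_L}a_F(S,tx)\Lambda(t)^{-1}dt,\qquad x\in H(\A_f).$$
Fourier inversion on a finite abelian group gives
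\begin{equation}\label{e:inversion}
\sum_{\Lambda\in\mathcal X}B_\Lambda(1)=a_F(S).
\end{equation}
With $\mathfrak a$ running over the integral ideals of $L$ prime to $\Sigma$, put
$$\theta_\Lambda(z)=\sum_{\mathfrak a}\Lambda(\mathfrak a)e(\mathrm N\mathfrak a\,z),\qquad
D(s,g,\Lambda)=\sum_{\mathfrak a}\Lambda(\mathfrak a)\,a_g(\mathrm N\mathfrak a)\,\mathrm N\mathfrak a^{-s-\ell/2}\quad(\Re s>1).$$
Hecke's series $\theta_\Lambda$ is a modular form of weight one and character $\chi$. By Rankin's identity,
\begin{equation}\label{e:rankin}
L^\Sigma(s+\tfrac12,g\times\theta_\Lambda)=L^\Sigma(2s+1,\chi)\,D(s,g,\Lambda).
\end{equation}

We quote Furusawa's unramified calculation~\cite[Theorem 3.7]{Fu}. Let $p\notin\Sigma$. Let $W_p$ be the spherical vector of the $p$-component of $I(s)$, composed with the local factor of $w$ and normalized by $W_p(1)=1$. Let $B_p$ be a spherical vector in the Bessel model of type $(S,\Lambda_p)$ of the representation of $H(\Q_p)$ generated by $F$. If integral points have volume one and $\Re s$ is large, then
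\begin{equation}\label{e:unram}
\int_{R(\Q_p)\bs H(\Q_p)}W_p(\eta x)\overline{B_p(x)}\,dx=\frac{L_p(s,F\times g)}{\zeta_p(2s)\,L_p(s+\frac12,g\times\theta_\Lambda)}\;\overline{B_p(1)}.
\end{equation}
Furusawa works on $GU(2,2)$, and his spherical vector restricts to ours. Our $s$ is his $3s+\frac12$.

\begin{proposition}\label{p:int}
The function $L^\Sigma(s,F\times g)$ continues meromorphically to $\Re s>1$ and is regular at $m$. There is $\kappa\in\Q^\times$, independent of $F$, $g$ and $\Lambda$, such that
$$D(m,g,\Lambda)\,\langle E(\phi_{m,g,\Lambda}),F\rangle=\kappa\,\pi^{3-2\ell-4m}\,L^\Sigma(m,F\times g)\,\overline{B_\Lambda(1)}.$$
\end{proposition}

\begin{proof}
Write $\phi=\phi_{s,g,\Lambda}$ with $\Re s$ large. We unfold as in~\cite[\S2]{Fu}. By Witt's theorem $H(\Q)$ has two orbits on the isotropic lines of $L^4$: those defined over $\Q$, and the orbit of the line through $\eta^{-1}e_1$. The first contributes nothing, since $\phi$ vanishes on $H(\A_f)$. The Fourier expansion in $z_{22}$ reads $[\phi](x)=\sum_{y\in\Q^\times}W(\iota(y)x)$, where $W$ is supported on $G(\R)^+G(\A_f)$ and
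$$W(Z,x)=w(\phi(x))\,e(cz_{22})\,r_{11}^{\ell/2-1-s}.$$
The sum over $y$ absorbs the factor $\iota(\Q^\times)$ of the stabilizer, leaving
$$\langle E(\phi),F\rangle=\int_{\A^\times R(\Q)\bs H(\A)}W(\eta x)\overline{F(x)}\,dx.$$

Now integrate first over $\A^\times R(\Q)\bs R(\A)$, using~\eqref{e:stab}. We take Lebesgue measure on $U(\R)$, and give volume one to $T_S(\R)/\R^\times$ and to the integral points at each prime. This quotient then has rational volume. For symmetric $Z$ we have $(\eta Z)_{22}=\tr(SZ)/c$, and $\eta$ preserves $\det Y$. Hence
$$\langle E(\phi),F\rangle=\kappa_1\,J_\infty(s)\int_{R(\A_f)\bs H(\A_f)}w(\phi(\eta x))\overline{B_\Lambda(x)}\,dx,$$
where $\kappa_1\in\Q^\times$ depends only on the measures, and
$$J_\infty(s)=\int_{Y>0}e^{-4\pi\tr SY}\Big(\frac{\tr SY}{4\pi c\det Y}\Big)^{\ell/2-1-s}(\det Y)^{\ell-3}\,dY.$$

Each $p\notin\Sigma$ contributes the quotient of Euler factors in~\eqref{e:unram}. There remains the integral over $R(\Q_\Sigma)\bs H(\Q_\Sigma)$. By the definition of $\phi$, its integrand vanishes unless $x\in R(\Q_\Sigma)\iota(y)K'$ for some $y\in\Q_\Sigma^\times$. By~\eqref{e:kir} it also vanishes unless $y$ is a unit. In that case $\iota(y)K'\subset K$, and the integrand equals $\overline{B_\Lambda(1)}$. So this integral is $\overline{B_\Lambda(1)}$ times the volume of a fixed nonempty compact open set. Using~\eqref{e:rankin}, we obtain
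\begin{equation}\label{e:global}
\zeta^\Sigma(2s)L^\Sigma(2s+1,\chi)D(s,g,\Lambda)\,\langle E(\phi),F\rangle=\kappa_2\,J_\infty(s)\,L^\Sigma(s,F\times g)\,\overline{B_\Lambda(1)},
\end{equation}
with $\kappa_2\in\Q^\times$ independent of $F,g,\Lambda$.

The integral $J_\infty(s)$ converges for $\Re s>0$, and
$$J_\infty(m)=(4\pi)^{3-2\ell}c^{-j}\int_{Y>0}e^{-\tr SY}(\tr SY)^j(\det Y)^{\ell-3-j}\,dY\ \in\ \pi^{4-2\ell}\sqrt d\;\Q^\times$$
by positivity and differentiation of~\eqref{e:siegel}. By Theorem~\ref{t:eis} and the rapid decay of $F$, the left side of~\eqref{e:global} is meromorphic for $\Re s>1$ and regular at $m$.

By~\eqref{e:inversion}, $B_\Lambda(1)\ne0$ for some $S$ and $\Lambda$. This proves the first assertion for one set $\Sigma$. It then holds for every $\Sigma$, because
\begin{equation}\label{e:finite}
L_p(m,F\times g)\ne0,\infty\qquad\text{for }p\nmid MN.
\end{equation}
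This follows from $m\ge2$ and the trivial bounds $|\alpha_i|\le p^{3/2}$, $|\alpha'_{i'}|<p^{1/2}$ that come from unitarity.

Finally put $s=m$ in~\eqref{e:global}, and use $\zeta^\Sigma(2m)\in\pi^{2m}\Q^\times$ and $L^\Sigma(2m+1,\chi)\in\pi^{2m+1}\sqrt d\,\Q^\times$.
\end{proof}

\subsection{A rational kernel}
We quote Shimura's theorem on Rankin products~\cite[Theorem 3]{Sh1}. Let $h=\sum a_h(n)e(nz)$ be a modular form of weight $l<\ell$, of any level and character, not necessarily cuspidal. Let $\nu$ be an integer with $\frac12(\ell+l-2)<\nu<\ell$. Then every $\sigma\in\Aut(\C)$ carries
$$\frac{\sum_{n\ge1}a_g(n)a_h(n)n^{-\nu}}{\pi^{\ell-1}\langle g,g\rangle}$$
to the same expression for $g^\sigma$ and $h^\sigma$. (Shimura has $\pi^\ell$, as he divides the Petersson product by the volume of a fundamental domain.) Taking $h=\theta_\Lambda$ and $\nu=m+\frac\ell2$, we get
\begin{equation}\label{e:shimura}
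D^*(g,\Lambda)^\sigma=D^*(g^\sigma,\Lambda^\sigma),\qquad\text{where}\quad D^*(g,\Lambda)=\frac{D(m,g,\Lambda)}{\pi^{\ell-1}\langle g,g\rangle}.
\end{equation}

For an eigenform $F\in\cS$ put
$$\cL^\Sigma(F,g)=\frac{L^\Sigma(m,F\times g)}{\pi^{4m+3\ell-4}\langle g,g\rangle}.$$
This depends on $F$ only through its Hecke eigenvalues. It is real, because the eigenvalues of $F$ and $g$ are real.

\begin{theorem}\label{t:kernel}
For $S$ and $\Sigma$ as above there are forms $\cK_{S,g}\in\cS$ such that
\begin{enumerate}
\item $\langle\cK_{S,g},F\rangle=\cL^\Sigma(F,g)\,\overline{a_F(S)}$ for every eigenform $F\in\cS$;
\item $(\cK_{S,g})^\sigma=\cK_{S,g^\sigma}$ for every $\sigma\in\Aut(\C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
$$\cK_{S,g}=\kappa^{-1}\sum_{\Lambda\in\mathcal X}D^*(g,\Lambda)\;\mathfrak AE(\phi_{m,g,\Lambda}).$$
Proposition~\ref{p:int} and~\eqref{e:inversion} give (1).

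Suppose that $\sigma$ fixes $L$. By~\eqref{e:shimura}, Lemma~\ref{l:proj}, Theorem~\ref{t:eis}(3) and~\eqref{e:phisigma}, it carries the term for $(g,\Lambda)$ to the term for $(g^\sigma,\Lambda^\sigma)$. Since $\sigma$ permutes $\mathcal X$, (2) holds for such $\sigma$.

These automorphisms and complex conjugation $\rho$ generate $\Aut(\C)$, so it remains to treat $\rho$. We have $g^\rho=g$, and $F^\rho(Z)=\overline{F(-\overline Z)}$ has the same eigenvalues as $F$. So (1) gives
$$\langle(\cK_{S,g})^\rho,F\rangle=\overline{\langle\cK_{S,g},F^\rho\rangle}=\cL^\Sigma(F,g)\,\overline{a_F(S)}=\langle\cK_{S,g},F\rangle.$$
As eigenforms span $\cS$, it follows that $(\cK_{S,g})^\rho=\cK_{S,g}$.
\end{proof}

\section{Deligne's conjecture}\label{s:del}

\subsection{Partial $L$-functions of arbitrary level}

\begin{theorem}\label{t:partial}
Let $F\in\cS$ be an eigenform with totally real algebraic Fourier coefficients, and let $\Sigma$ be a finite set of primes containing those dividing $MN$. For every $\sigma\in\Aut(\C)$,
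$$\left(\frac{\cL^\Sigma(F,g)}{\langle F,F\rangle}\right)^\sigma=\frac{\cL^\Sigma(F^\sigma,g^\sigma)}{\langle F^\sigma,F^\sigma\rangle}.$$
\end{theorem}

\begin{proof}
For $p\nmid MN$, the elementary symmetric functions of the $p^{1/2}\alpha_i$, and those of the $p^{1/2}\alpha'_{i'}$, are rational polynomials in the Hecke eigenvalues. Hence
\begin{equation}\label{e:local}
L_p(m,F\times g)^\sigma=L_p(m,F^\sigma\times g^\sigma).
\end{equation}
By this and~\eqref{e:finite} we are free to enlarge $\Sigma$. Choose $S_1,\dots,S_n$ such that an element of $\cS$ is determined by its Fourier coefficients at these matrices. Enlarge $\Sigma$ so that Theorem~\ref{t:kernel} applies to each $S_i$.

Write $\cL=\cL^\Sigma(F,g)$ and $\cL'=\cL^\Sigma(F^\sigma,g^\sigma)$. The space $\cS$ is the orthogonal sum of its Hecke eigenspaces, which $\sigma$ permutes. Let $\mathcal V$ be the eigenspace of $F$, and let $F_i$ be the component of $\cK_{S_i,g}$ in $\mathcal V$. By Theorem~\ref{t:kernel}(2), $F_i^\sigma$ is the component of $\cK_{S_i,g^\sigma}$ in the eigenspace of $F^\sigma$. The coefficients of $F$ and $F^\sigma$ are real, so Theorem~\ref{t:kernel}(1) gives
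\begin{equation}\label{e:pair}
\langle F_i,F\rangle=\cL\,a_F(S_i),\qquad\langle F_i^\sigma,F^\sigma\rangle=\cL'\,a_F(S_i)^\sigma.
\end{equation}

If $\cL=0$, then each $F_i$ is orthogonal to $\mathcal V$, hence zero. Since some $a_F(S_i)$ is nonzero, \eqref{e:pair} gives $\cL'=0$, as required.

If $\cL\ne0$, then an element of $\mathcal V$ orthogonal to all the $F_i$ has zero coefficient at every $S_i$, and so is zero. Thus the $F_i$ span $\mathcal V$. Write $F=\sum c_iF_i$, so that $F^\sigma=\sum c_i^\sigma F_i^\sigma$. By~\eqref{e:pair},
$$\langle F,F\rangle=\cL\sum_ic_i\,a_F(S_i),\qquad\langle F^\sigma,F^\sigma\rangle=\cL'\Big(\sum_ic_i\,a_F(S_i)\Big)^\sigma.$$
The theorem follows.
\end{proof}

\subsection{The main result}\label{s:mainresult}
Now let $M,N$ be squarefree, and let $F$ be a newform for $B(M)$ in the sense of Schmidt~\cite{Sc}, which is the sense used in~\cite{Sa2}. At $p\mid M$ the local representation of $F$ is the Steinberg representation twisted by an unramified character, whose value $\epsilon=\pm1$ at $p$ is determined by the Atkin--Lehner eigenvalue. The same holds for $g$ at $p\mid N$, with a sign $\epsilon'$. The function $L(s,F\times g)$ is the Euler product over all primes, with the Langlands factors
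$$L_p(s,F\times g)^{-1}=\begin{cases}
\prod_{i=1}^4(1-\epsilon'\alpha_i\,p^{-s-1/2})&\text{if }p\mid N,\ p\nmid M,\\[2pt]
\prod_{i'=1}^2(1-\epsilon\,\alpha'_{i'}\,p^{-s-3/2})&\text{if }p\mid M,\ p\nmid N,\\[2pt]
(1-\epsilon\epsilon'p^{-s-1})(1-\epsilon\epsilon'p^{-s-2})&\text{if }p\mid\gcd(M,N).
\end{cases}$$

\begin{theorem}\label{t:main}
Assume that $\ell\ge6$ and that the Fourier coefficients of $F$ are totally real algebraic numbers. For an integer $k$ with $1\le k\le\frac\ell2-2$, put
$$A(F,g;k)=\frac{L(\frac\ell2-k,F\times g)}{\pi^{5\ell-4k-4}\langle F,F\rangle\langle g,g\rangle}.$$
Then
\begin{enumerate}
\item $A(F,g;k)\in\overline\Q$;
\item $A(F,g;k)^\sigma=A(F^\sigma,g^\sigma;k)$ for every $\sigma\in\Aut(\C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=\frac\ell2-k$. Then $2\le m\le\frac\ell2-1$ and $4m+3\ell-4=5\ell-4k-4$. With $\Sigma$ the set of primes dividing $MN$,
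$$A(F,g;k)=\frac{\cL^\Sigma(F,g)}{\langle F,F\rangle}\prod_{p\in\Sigma}L_p(m,F\times g).$$
The local factors here are finite, by the bounds used for~\eqref{e:finite}.

The action of $\sigma$ commutes with right translations, hence with the trace maps to larger groups and with the Atkin--Lehner operators. So $F^\sigma$ and $g^\sigma$ are newforms with the same signs $\epsilon,\epsilon'$. The displayed formulas for $L_p$ then show that~\eqref{e:local} also holds for $p\in\Sigma$. Together with Theorem~\ref{t:partial}, this proves (2).

By (2), $A(F,g;k)$ is fixed by $\Aut(\C/\overline\Q)$. This proves (1).
\end{proof}

\textbf{Remark.} Like~\cite{Sa2}, this argument does not reach the critical point $m=1$. The inequality $p^{2m+2}\ge p^6$ in Lemma~\ref{l:key} holds exactly when $m\ge2$.

\end{document}
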